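\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\g}{\Gamma}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Stein--Wainger type operators via spherical means]{A short proof of the sharp variational estimates for Stein--Wainger type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$, we give a short proof of Wan's sharp $L^p(\R^n)$ inequalities for the $r$-variation of singular integrals modulated by a general radial phase. In polar coordinates the operator is a one-dimensional Fourier transform of spherical means. Plancherel's theorem in the modulation parameter then replaces the asymptotic expansions, the restriction theorem and the sharp maximal function used previously. The argument needs no lower bound for the second derivative of the phase, and it gives the restricted weak type endpoint estimate with no homogeneity assumption. A single bump function proves sharpness, including the failure of the strong type estimate at the endpoint.
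\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
Fix $n\ge2$ and let $K(t)=\Omega(t)|t|^{-n}$, where $\Omega\not\equiv0$ is smooth away from the origin, homogeneous of degree zero, and has integral zero on $\Sn$. Given a phase $\g:[0,\infty)\to\R$ and a Schwartz function $f$, put
\[
H^{(u)}f(x):={\rm p.v.}\int_{\R^n}f(x-t)e^{iu\g(|t|)}K(t)\,dt,\qquad u\in\R.
\]
The dependence on $u$ will be measured by the $r$-variation
\[
V_r\big(F(u):u\in I\big):=\sup_{J}\ \sup_{\substack{u_0<\dots<u_J\\ u_j\in I}}\Big(\sum_{j=1}^J|F(u_j)-F(u_{j-1})|^r\Big)^{1/r},\qquad 1\le r<\infty.
\]

The study of the maximal function $\sup_u|H^{(u)}f|$ goes back to Stein and Wainger \cite{SW01}. For the Carleson operator itself, variational inequalities are due to Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW12}. Guo, Roos and Yung \cite{GRY20} treated $\g(s)=s^\alpha$ with $\alpha>1$ and found the range $r>\max\{2,p'/n\}$. Their proof uses a square function estimate of Lee, Rogers and Seeger \cite{LRS12} for fractional Schr\"odinger equations, a vector-valued form of a multiplier theorem of Seeger \cite{Se88}, and the Stein--Wainger theorem. Wan \cite{Wan} extended the result, for $n\ge2$, to a class $\U$ of phases which contains $s^\alpha$ for all positive $\alpha\neq1$. Our aim is to prove Wan's theorem by simpler means.

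Let $\U_0$ be the set of $\g\in C([0,\infty))\cap C^{n+1}(\R^+)$ such that $\g(0)=0$, $\g'>0$ on $\R^+$, and
\begin{equation}\label{class}
s\g'(s)\ge c_0\g(s),\qquad |s^j\g^{(j)}(s)|\le C_0\g(s)\qquad(s>0,\ 1\le j\le n+1)
\end{equation}
for some positive constants $c_0,C_0$. The class $\U$ of \cite{Wan} is the subset of $\U_0$ obtained by requiring the upper bounds up to a sufficiently large order, together with the curvature condition $s^2|\g''(s)|\gtrsim\g(s)$. Thus the following statement contains \cite[Theorem 1.1]{Wan}.

\begin{thm}\label{main}
Let $n\ge2$, $\g\in\U_0$ and $1<p<\infty$. If $2<r<\infty$ and $r>p'/n$, then
\begin{equation}\label{var}
\big\|V_r\big(H^{(u)}f:u\in\R\big)\big\|_p\les\|f\|_p.
\end{equation}
On the other hand, there is an $f\in C_c^\infty(\R^n)$ for which the left-hand side of \eqref{var} is infinite whenever $r\le p'/n$.
\end{thm}

The same estimates give the endpoint result below. It was obtained in \cite[Theorem 1.2]{Wan} for those $\g\in\U$ which satisfy $\g(st)\sim\g(s)\g(t)$.

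\begin{thm}\label{end}
Let $n\ge2$, $\g\in\U_0$ and $2n<p'<\infty$. Then
\[
\big\|V_{p'/n}\big(H^{(u)}f:u\in\R\big)\big\|_{L^{p,\infty}}\les\|f\|_{L^{p,1}}.
\]
\end{thm}

Two comments are in order.
\begin{itemize}
\item The class $\U_0$ contains $s^\alpha$ for every $\alpha>0$, including $\alpha=1$, and $\g''$ may change sign. Only the curvature of the sphere is used. For this reason the proof does not apply to $n=1$.
\item The jump inequality of \cite{GRY20,Wan} for $p>2n/(2n-1)$ also follows; see Remark \ref{jump}.
\end{itemize}

\subsection{Strategies and novelties}
The proof in \cite{Wan} treats long and short variations separately. For the short variations, the scales are sorted by the growth of $\g$, and the multiplier is expanded by stationary phase. A single-scale estimate is derived from the Stein--Tomas theorem, a $TT^*$ argument and a spatial localization. The scales are then recombined with the Fefferman--Stein sharp function. None of these steps occurs below. We proceed as follows.

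\begin{itemize}
\item We decompose the kernel according to the size $2^l$ of the whole phase $u\g(|t|)$, so that every piece is defined for all $u>0$. The piece $l=0$ is, up to a term independent of $u$, an exact average of truncated singular integrals. For $l\ge1$, the $2$-variation over the whole half-line is controlled by $2^{l/2}$ times a square function in $u$.

\item After the substitution $\tau=\g(|t|)$, the variable $u$ is dual to $\tau$. Plancherel's theorem in $u$ gains a factor $2^{-l/2}$ \emph{at each point $x$} (Lemma \ref{key}). This cancels the loss $2^{l/2}$ on every $L^q$ with $q>2$. The same lemma, applied at each frequency $\xi$, gains $2^{-nl/2}$ on $L^2$. Interpolation then gives decay in $l$. For large $q$ this decay is weaker than that in \cite{Wan}, but any decay suffices.

\item For sharpness, we observe that if $f$ is a bump function and $|x|$ is large, then $H^{(u)}f(x)$ stays close to $e^{iu\g(|x|)}K(x)$ for $\gtrsim|x|$ periods.
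\end{itemize}

Several ingredients are borrowed. Controlling the variation by square functions in $u$ is the approach of \cite{JSW08,GRY20,Wan}. Plancherel's theorem in an auxiliary parameter is a familiar device for square functions of radial multipliers \cite{KS85,LRS12}. Fragkos, Krause, Miheisi and Sun \cite{FKMS} also use Plancherel's theorem to bound the variation of a single-scale exponential sum in its modulation parameter. Our Littlewood--Paley argument follows the scheme of Duoandikoetxea and Rubio de Francia \cite{DR86}, and writing smooth truncations as averages of sharp ones is standard (see \cite{CJRW00}). The values of $u$ used in the counterexample are chosen as in \cite{Wan}. As in \cite{Wan}, the endpoint is reached by Bourgain's summation trick \cite{Bou85}.

The only variational inequality quoted in the proofs of the two theorems is the classical one for truncated singular integrals without modulation. The proofs in \cite{GRY20,Wan} rely on a form of it as well.

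\subsection{Organization of the paper}
Section \ref{pre} lists the quoted results and sets up the decomposition. Section \ref{red} deduces \eqref{var} from Propositions \ref{low} and \ref{high}, which are proved in Sections \ref{slow} and \ref{shigh}. Section \ref{sharp} contains the counterexample and completes the proof of Theorem \ref{main}. Theorem \ref{end} is proved in Section \ref{send}.

\subsection{Notation}
Implicit constants may depend on $n$, $\Omega$, $c_0$, $C_0$ and the exponents, but never on the indices $j,k,l$. We write $M$ for the Hardy--Littlewood maximal operator, $\sigma$ for surface measure on $\Sn$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. For functions on $\R^+=(0,\infty)$ we set
\[
Da(s):=sa'(s),\qquad \|a\|_{L^2_*(I)}:=\Big(\int_I|a(s)|^2\frac{ds}{s}\Big)^{1/2}.
\]
A \emph{cutoff} is a smooth function $\eta$ supported in $[1/2,2]$. Constants depend on a cutoff only through an upper bound for its $C^{n+2}$ norm. The operator $P_m$, $m\in\Z$, has multiplier $\varphi(2^{-m}|\xi|)$, where $\varphi$ is a fixed real cutoff with $\sum_m\varphi(2^{-m}s)^2=1$ for $s>0$.

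\section{Preliminaries}\label{pre}

\subsection{Estimates on $\g$}
Integrating $c_0\le D\log\g\le C_0$ gives
\begin{equation}\label{doub}
(s_2/s_1)^{c_0}\le\g(s_2)/\g(s_1)\le(s_2/s_1)^{C_0},\qquad 0<s_1\le s_2.
\end{equation}
In particular $\g$ is an increasing bijection of $\R^+$. So, for each $l\ge1$, the intervals
\[
I_{l,j}:=\{u>0:\ \g(2^j)\le2^l/u<\g(2^{j+1})\},\qquad j\in\Z,
\]
partition $\R^+$. By \eqref{doub} there is a constant $c$ such that
\begin{equation}\label{supp}
u\in I_{l,j}\ \text{ and }\ \tfrac12\le2^{-l}u\g(s)\le2\quad\Longrightarrow\quad s\in J_j:=[2^{j-c},2^{j+c}].
\end{equation}
Moreover, $|D^m\g|\les\g\les D\g$ for $m\le n+1$. Hence the function $w:=\g/D\g$ satisfies
\begin{equation}\label{w}
w\sim1,\qquad |D^mw|\les1\quad(0\le m\le n).
\end{equation}

\subsection{Classical results}
We use the following facts, in addition to the Hardy--Littlewood maximal theorem.

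\smallskip
(A) (Campbell, Jones, Reinhold and Wierdl \cite{CJRW03}.) The truncated singular integrals $T_\varepsilon f(x):=\int_{|t|>\varepsilon}f(x-t)K(t)\,dt$ satisfy
\[
\|V_r(T_\varepsilon f:\varepsilon>0)\|_p\les\|f\|_p,\qquad 1<p<\infty,\quad r>2.
\]

(B) (\cite[Chapter VIII, \S3]{St93}.) The measure $\mu:=\Omega\,d\sigma$ satisfies $|\partial^\beta\widehat\mu(\xi)|\les_\beta(1+|\xi|)^{-(n-1)/2}$ for every multi-index $\beta$. Note also that $\widehat\mu(0)=0$.

\smallskip
(C) (Littlewood--Paley; Fefferman--Stein \cite{FS71}.) If $f\in L^q$ and $1<q<\infty$, then $f=\sum_mP_m^2f$ in $L^q$ and $\|(P_mf)_m\|_{L^q(\ell^2)}\les\|f\|_q$. The map $(g_j)_j\mapsto(Mg_j)_j$ is bounded from $L^1(\ell^2)$ to $L^{1,\infty}(\ell^2)$.

\smallskip
(D) (Marcinkiewicz; see \cite[Chapter V]{StW71}.) A sublinear operator of weak types $(q_0,q_0)$ and $(q_1,q_1)$, $q_0\ne q_1$, with constants $B_0$ and $B_1$, has norm $\les B_0^{1-\vartheta}B_1^\vartheta$ on $L^q$, where $1/q=(1-\vartheta)/q_0+\vartheta/q_1$ and $0<\vartheta<1$. It is enough to assume bounds from $L^{q_i,1}$ to $L^{q_i,\infty}$. The theorem also applies to an operator $\G$ acting on $\ell^2$-valued functions $\mathbf g$, as one sees by considering $h\mapsto\G(h\,\mathbf g/|\mathbf g|_{\ell^2})$.

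\subsection{Two elementary inequalities for $V_r$}
Let $F\in C^1(\R^+)$, and take variations over $\R^+$. Directly from the definition,
\begin{equation}\label{conv}
V_r(F)\le V_2(F)^{2/r}\big(2\sup|F|\big)^{1-2/r},\qquad r>2.
\end{equation}
We also have the well-known inequality
\begin{equation}\label{sob}
V_2(F)^2\le4\int_0^\infty|F||F'|\,du\le4\|F\|_{L^2_*(\R^+)}\|DF\|_{L^2_*(\R^+)}.
\end{equation}
Indeed, $(y-z)^2\le2\big|y|y|-z|z|\big|$ for real $y,z$, so that $|F(b)-F(a)|^2\le4\int_a^b|F||F'|$ for real $F$. For complex $F$, add the inequalities for the real and imaginary parts.

\subsection{A decomposition of $H^{(u)}f$}
Introduce the spherical means
\[
A_sf(x):=\int_{\Sn}f(x-s\omega)\,d\mu(\omega).
\]
If $f$ is Schwartz, then $|A_sf(x)|\les_f\min\{s,s^{-1}\}$ locally uniformly in $x$, because $\mu$ has mean zero. Hence
\[
H^{(u)}f(x)=\int_0^\infty e^{iu\g(s)}A_sf(x)\frac{ds}{s}
\]
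converges absolutely and is continuous in $(u,x)$.

Fix a smooth $\phi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\psi(z):=\phi(z)-\phi(2z)$ is a cutoff. For $u>0$, $l\ge1$ and any cutoff $\eta$, define
\begin{align}
H_0^{(u)}f(x)&:=\int_0^\infty e^{iu\g(s)}\phi\big(u\g(s)\big)A_sf(x)\frac{ds}{s},\label{H0}\\
E_{l,\eta}a(u)&:=\int_0^\infty e^{iu\g(s)}\eta\big(2^{-l}u\g(s)\big)a(s)\frac{ds}{s},\notag\\
H_{l,\eta}^{(u)}f(x)&:=E_{l,\eta}\big[s\mapsto A_sf(x)\big](u).\notag
\end{align}
By dominated convergence,
\begin{equation}\label{dec}
H^{(u)}f=H_0^{(u)}f+\sum_{l\ge1}H_{l,\psi}^{(u)}f,\qquad u>0.
\end{equation}
The operator $H_{l,\eta}^{(u)}$ is convolution with $e^{iu\g(|t|)}\eta(2^{-l}u\g(|t|))K(t)$. Thus $H_{l,\eta}^{(u)}f(x)$ is defined, and smooth in $u$, for every locally integrable $f$. With $\chi_j(t):=2^{-jn}\one_{|t|\le2^{j+c}}$, \eqref{supp} gives
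\begin{equation}\label{triv}
|H_{l,\eta}^{(u)}f|\les\chi_j*|f|\les Mf,\qquad u\in I_{l,j}.
\end{equation}

\section{Reduction of the variational inequality \eqref{var}}\label{red}

Put $q_n:=2n/(2n-1)$ and
\[
\delta(q):=\frac n{q'}-\frac12=\frac n{q_n}-\frac nq\quad(1<q\le2),\qquad\quad
\delta(q):=\frac{n-1}{2(q-1)}\quad(2<q<\infty).
\]
Note that $\delta(q)>0$ exactly when $q>q_n$. For $l\ge1$ we abbreviate
\[
v_lf:=V_2\big(H_{l,\psi}^{(u)}f:u>0\big).
\]

\begin{prop}\label{low}
If $1<p<\infty$ and $r>2$, then $\|V_r(H_0^{(u)}f:u>0)\|_p\les\|f\|_p$ for all Schwartz functions $f$.
\end{prop}

\begin{prop}\label{high}
If $1<q<\infty$ and $l\ge1$, then $\|v_lf\|_q\les2^{-l\delta(q)}\|f\|_q$ for all $f\in L^q$.
\end{prop}

We take these two propositions for granted for the moment.

\begin{proof}[Proof of \eqref{var}]
By continuity at $u=0$, the variation over $\R$ is at most the sum of the variations over $u>0$ and over $u<0$. Complex conjugation turns the second into the first, with $\bar f,\bar\Omega$ in place of $f,\Omega$. In view of \eqref{dec} and Proposition \ref{low}, it remains to bound the sublinear operator
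\[
W_rf:=\sum_{l\ge1}V_r\big(H_{l,\psi}^{(u)}f:u>0\big).
\]
Let $\theta:=2/r$ and $p_r:=(nr)'$. The condition $r>p'/n$ means that $p>p_r$, and
\begin{equation}\label{pr}
\frac1{p_r}=(1-\theta)+\frac{\theta}{q_n}.
\end{equation}
By \eqref{conv} and \eqref{triv},
\begin{equation}\label{pt}
W_rf\les(Mf)^{1-\theta}\sum_{l\ge1}(v_lf)^\theta.
\end{equation}
Write $p=bp_r$ with $b>1$, so that $1/p=(1-\theta)/b+\theta/(bq_n)$. If $|f|\le\one_E$, then H\"older's inequality and Proposition \ref{high} give
\[
\|W_rf\|_p\les\|Mf\|_b^{1-\theta}\sum_{l\ge1}\|v_lf\|_{bq_n}^\theta\les|E|^{1/p},
\]
since $\delta(bq_n)>0$. Splitting a general $f$ along the sets $E_m=\{2^m<|f|\le2^{m+1}\}$, we obtain
\[
\|W_rf\|_p\les\sum_{m\in\Z}2^m|E_m|^{1/p}\les\|f\|_{L^{p,1}}.
\]
This holds for all $p$ in the open interval $(p_r,\infty)$. By (D), $W_r$ is bounded on $L^p$ for all such $p$.
\end{proof}

\section{The non-oscillatory part: proof of Proposition \ref{low}}\label{slow}

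Let $h(z):=e^{iz}\phi(z)$. Then $h(z)=1+\int_0^2h'(y)\one_{y<z}\,dy$ for $z>0$. Inserting this into \eqref{H0} with $z=u\g(s)$ yields
\begin{equation}\label{avg}
H_0^{(u)}f=H^{(0)}f+\int_0^2h'(y)\,T_{\g^{-1}(y/u)}f\,dy.
\end{equation}
The first term does not depend on $u$, and $u\mapsto\g^{-1}(y/u)$ is monotone for each $y$. By Minkowski's inequality,
\[
V_r\big(H_0^{(u)}f:u>0\big)\le\|h'\|_1\,V_r\big(T_\varepsilon f:\varepsilon>0\big)
\]
pointwise. The proposition now follows from (A). \qed

\section{The oscillatory part: proof of Proposition \ref{high}}\label{shigh}

\subsection{Reduction to a square function estimate}
For a cutoff $\eta$, let
\[
G_{l,\eta}f(x):=\Big(\int_0^\infty|H_{l,\eta}^{(u)}f(x)|^2\frac{du}{u}\Big)^{1/2}.
\]

\begin{lemma}\label{sq}
If $1<q<\infty$ and $l\ge1$, then $\|G_{l,\eta}f\|_q\les2^{-l/2-l\delta(q)}\|f\|_q$ for all $f\in L^q$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{high}]
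Differentiating under the integral sign, we find
\[
u\partial_uH_{l,\psi}^{(u)}f=2^lH_{l,\eta_l}^{(u)}f,\qquad\eta_l(z):=iz\psi(z)+2^{-l}z\psi'(z).
\]
The cutoffs $\eta_l$ are bounded in $C^{n+2}$. By \eqref{sob}, $v_lf\les2^{l/2}(G_{l,\psi}f+G_{l,\eta_l}f)$, and Lemma \ref{sq} applies to both terms.
\end{proof}

\subsection{Plancherel's theorem in the modulation parameter}
Lemma \ref{sq} rests on the following one-dimensional estimate.

\begin{lemma}\label{key}
Let $a\in C^\infty(\R^+)$, $l\ge1$, $j\in\Z$ and $0\le N\le n$. For every cutoff $\eta$,
\[
\|E_{l,\eta}a\|_{L^2_*(I_{l,j})}\les2^{-l/2-Nl}\sum_{m=0}^N\|D^ma\|_{L^2_*(J_j)}.
\]
\end{lemma}

\begin{proof}
First let $N=0$. By \eqref{supp}, the integral defining $E_{l,\eta}a(u)$ may be restricted to $J_j$ when $u\in I_{l,j}$. Substitute $\tau=\g(s)$, so that $ds/s=w(s)\,d\tau/\tau$. With $b(\tau):=w(s)a(s)\one_{J_j}(s)$ we get
\[
E_{l,\eta}a(u)=\int_0^\infty e^{iu\tau}\eta(2^{-l}u\tau)b(\tau)\frac{d\tau}{\tau},\qquad u\in I_{l,j}.
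\]
Fourier inversion in the variable $\log z$ gives $\eta(z)=\int_\R\zeta(y)z^{iy}dy$ with $\|\zeta\|_1\les\|\eta\|_{C^2}$. Therefore
\[
|E_{l,\eta}a(u)|\le\int_\R|\zeta(y)|\,\Big|\int_0^\infty e^{iu\tau}\tau^{iy-1}b(\tau)\,d\tau\Big|\,dy.
\]
We have $1/u\sim2^{-l}\g(2^j)$ on $I_{l,j}$, and $\tau\sim\g(2^j)$ on the support of $b$. Minkowski's inequality and Plancherel's theorem in $u$ now give
\[
\int_{I_{l,j}}|E_{l,\eta}a(u)|^2\frac{du}u\les2^{-l}\g(2^j)\int_0^\infty|b(\tau)|^2\frac{d\tau}{\tau^2}\sim2^{-l}\int_{J_j}|a(s)|^2\frac{ds}s,
\]
which is the case $N=0$.

For $N\ge1$, integrate by parts in $s$ using $e^{iu\g}=(iu\g)^{-1}wD(e^{iu\g})$. With $\tilde\eta(z):=i\eta(z)/z$, this gives
\[
E_{l,\eta}a=2^{-l}\big(E_{l,D\tilde\eta}\,a+E_{l,\tilde\eta}\,D(wa)\big).
\]
Both $\tilde\eta$ and $D\tilde\eta$ are cutoffs. Apply this identity $N$ times, and then use the case $N=0$ (whose proof only needs $a$ to be continuous) together with \eqref{w}.
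\end{proof}

\subsection{Proof of Lemma \ref{sq}}
Fix $l$ and $\eta$. For $k\in\Z$ and a sequence of functions $\mathbf g=(g_j)_{j\in\Z}$, set
\[
\G_k\mathbf g(x):=\Big(\sum_{j\in\Z}\int_{I_{l,j}}\big|H_{l,\eta}^{(u)}P_{k+l-j}g_j(x)\big|^2\frac{du}u\Big)^{1/2}.
\]
For $u\in I_{l,j}$, expand $f=\sum_kP_{k+l-j}^2f$ inside $H_{l,\eta}^{(u)}f(x)$. This is legitimate at every $x$, since the kernel of $H_{l,\eta}^{(u)}$ lies in $L^{q'}$. By Minkowski's inequality, $G_{l,\eta}f\le\sum_k\G_k\big((P_{k+l-j}f)_j\big)$. So, by (C), it suffices to prove
\begin{equation}\label{goal}
\sum_{k\in\Z}\|\G_k\|_{L^q(\ell^2)\to L^q}\les2^{-l/2-l\delta(q)}.
\end{equation}
We claim that
\begin{align}
\|\G_k\mathbf g\|_2&\les2^{-nl/2}2^{-|k|/2}\|\mathbf g\|_{L^2(\ell^2)},\label{e2}\\
\|\G_k\mathbf g\|_{L^{1,\infty}}&\les\|\mathbf g\|_{L^1(\ell^2)},\label{e1}\\
\|\G_k\mathbf g\|_{2q}&\les2^{-l/2}\|\mathbf g\|_{L^{2q}(\ell^2)},\qquad1<q<\infty.\label{e3}
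\end{align}
These imply \eqref{goal} by (D). Indeed, for $1<q\le2$, \eqref{e2} and \eqref{e1} bound the $k$th term of \eqref{goal} by $2^{-nl/q'}2^{-|k|/q'}$. For $q>2$, \eqref{e2} and \eqref{e3} bound it by $2^{-l/2}\big(2^{-(n-1)l/2}2^{-|k|/2}\big)^{1/(q-1)}$.

\medskip
{\bf Proof of \eqref{e2}.}
The multiplier of $H_{l,\eta}^{(u)}$ is $E_{l,\eta}a_\xi(u)$, where $a_\xi(s):=\widehat\mu(s\xi)$. By Plancherel's theorem in $x$, we need to show
\begin{equation}\label{mult}
\|E_{l,\eta}a_\xi\|_{L^2_*(I_{l,j})}\les2^{-nl/2}2^{-|k|/2}\qquad\text{when }|\xi|\sim2^{k+l-j}.
\end{equation}
For such $\xi$ and $s\in J_j$ we have $|s\xi|\sim R:=2^{k+l}$.

If $k\ge0$, then (B) and Lemma \ref{key} with $N=0$ bound the left-hand side of \eqref{mult} by a constant times
\[
2^{-l/2}R^{-(n-1)/2}=2^{-nl/2}2^{-k(n-1)/2}.
\]
This is enough, because $n\ge2$.

Let $k<0$. For $1\le m\le n$, $D^ma_\xi(s)$ is a linear combination of the terms $(s\xi)^\beta(\partial^\beta\widehat\mu)(s\xi)$ with $1\le|\beta|\le m$. Also $|a_\xi(s)|\les R$, since $\widehat\mu(0)=0$. Thus (B) gives
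\[
|D^ma_\xi(s)|\les R(1+R)^{(n-1)/2}\les2^k2^{(n+1)l/2},\qquad s\in J_j,\quad0\le m\le n.
\]
Lemma \ref{key} with $N=n$ now yields the bound $2^{-l/2-nl}2^k2^{(n+1)l/2}=2^{-nl/2}2^k$. This proves \eqref{mult}.

\medskip
{\bf Proof of \eqref{e1}.}
The kernel of $P_m$ is $O(\Phi_m)$, where $\Phi_m(t):=2^{mn}(1+2^m|t|)^{-n-1}$. Put $\kappa_j:=\chi_j*\Phi_{k+l-j}$. This is an even function, and since $\chi_j*\Phi_m\les\Phi_{\min\{m,-j\}}$, we have
\begin{equation}\label{kap}
\kappa_j*|g|\les Mg.
\end{equation}
By \eqref{triv} and \eqref{kap}, $|H_{l,\eta}^{(u)}P_{k+l-j}g_j|\les Mg_j$ for $u\in I_{l,j}$. By \eqref{doub}, $\int_{I_{l,j}}du/u\les1$. Hence $\G_k\mathbf g\les(\sum_j|Mg_j|^2)^{1/2}$, and \eqref{e1} follows from (C).

\medskip
{\bf Proof of \eqref{e3}.}
Fix $x$ and apply Lemma \ref{key} with $N=0$ to $a(s)=A_sP_{k+l-j}g_j(x)$. Two applications of the Cauchy--Schwarz inequality give
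\[
\|a\|_{L^2_*(J_j)}^2\les\chi_j*|P_{k+l-j}g_j|^2(x)\les\kappa_j*|g_j|^2(x).
\]
Consequently $(\G_k\mathbf g)^2\les2^{-l}\sum_j\kappa_j*|g_j|^2$ pointwise. If $h\ge0$ and $\|h\|_{q'}=1$, then \eqref{kap} and the maximal theorem give
\[
\int(\G_k\mathbf g)^2h\les2^{-l}\int\sum_j|g_j|^2\,Mh\les2^{-l}\|\mathbf g\|_{L^{2q}(\ell^2)}^2.
\]
Taking the supremum over $h$ proves \eqref{e3}. The proofs of Lemma \ref{sq} and of \eqref{var} are complete. \qed

\section{Sharpness of Theorem \ref{main}}\label{sharp}

Let $f\ge0$ be smooth and supported in the unit ball, with $\int f=1$. After multiplying $\Omega$ by a constant, we may assume that $K(\omega_0)=1$ for some $\omega_0\in\Sn$. Consider the truncated cone
\[
\Sigma:=\big\{x:\ |x|\ge1/\epsilon,\ \big|x/|x|-\omega_0\big|\le\epsilon\big\},
\]
where $0<\epsilon<1/2$ is small. For $x\in\Sigma$ and $|y|\le1$ we have
\[
\big||x|^nK(x-y)-1\big|\le\frac14,\qquad\big|\g(|x-y|)-\g(|x|)\big|\le C_1\frac{\g(|x|)}{|x|}.
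\]
The first inequality follows from the homogeneity and continuity of $K$. The second follows from \eqref{class} and \eqref{doub}, with $C_1$ depending only on $C_0$.

Fix $x\in\Sigma$, and let $u_\nu:=\pi\nu/\g(|x|)$ for the integers $0\le\nu\le|x|/(4\pi C_1)$. Then $|e^{iu_\nu\g(|x-y|)}-(-1)^\nu|\le1/4$ for $|y|\le1$, and so
\[
\big||x|^nH^{(u_\nu)}f(x)-(-1)^\nu\big|\le\int f(y)\,\big|e^{iu_\nu\g(|x-y|)}|x|^nK(x-y)-(-1)^\nu\big|\,dy\le\frac12.
\]
Consecutive values $H^{(u_\nu)}f(x)$ therefore differ by at least $|x|^{-n}$. If $\epsilon$ is small enough, there are $\gtrsim|x|$ such differences. Hence
\[
V_r\big(H^{(u)}f(x):u\in\R\big)\gtrsim|x|^{1/r-n},\qquad x\in\Sigma.
\]
The right-hand side is not in $L^p(\Sigma)$ when $(n-1/r)p\le n$, that is, when $r\le p'/n$. This finishes the proof of Theorem \ref{main}. \qed

\section{Endpoint result for general phase functions}\label{send}

\begin{proof}[Proof of Theorem \ref{end}]
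Let $r=p'/n>2$ and $\theta=2/r$, so that $p=p_r$. As in Section \ref{red}, only $W_r$ has to be estimated. Since $L^{p,\infty}$ is normable, the splitting into level sets used there reduces the theorem to
\begin{equation}\label{rw}
|\{W_rf>C\alpha\}|\les\alpha^{-p}|E|\qquad\text{for }|f|\le\one_E,\ \alpha>0.
\end{equation}
Define $L\in\R$ by $2^{nL}=\alpha^{-p}$. Write $\sum_{l\ge1}(v_lf)^\theta=S_-+S_+$, where $S_-$ contains the terms with $l\le L$ and $S_+$ those with $l>L$. Choose exponents $1<q_-<q_n<q_+\le2$, so that $\delta(q_-)<0<\delta(q_+)$. Proposition \ref{high} and the summation of a geometric series give
\[
\|S_\pm\|_{q_\pm/\theta}\les\big(2^{-L\delta(q_\pm)}|E|^{1/q_\pm}\big)^\theta.
\]
Since $q\delta(q)=nq/q_n-n$ for $q\le2$, Chebyshev's inequality yields
\[
\big|\{S_\pm>2^{-nL\theta/q_n}\}\big|\les2^{nL}|E|.
\]
The weak type $(1,1)$ of $M$ gives the same bound for $|\{Mf>2^{-nL}\}|$. Outside these three sets, \eqref{pt} and \eqref{pr} show that
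\[
W_rf\les2^{-nL(1-\theta)}2^{-nL\theta/q_n}=2^{-nL/p}=\alpha.
\]
This proves \eqref{rw}.
\end{proof}

\begin{remark}\label{jump}
Let $N_\lambda(F)$ be the supremum of the numbers $J$ for which there are $s_1<t_1<\dots<s_J<t_J$ with $|F(t_j)-F(s_j)|>\lambda$ for all $j$. For $\g\in\U_0$ we also have
\[
\sup_{\lambda>0}\big\|\lambda N_\lambda\big(H^{(u)}f:u\in\R\big)^{1/2}\big\|_p\les\|f\|_p,\qquad q_n<p<\infty.
\]
Since $\lambda N_\lambda^{1/2}\le V_2$, the sum over $l\ge1$ in \eqref{dec} is covered by Proposition \ref{high}. For $H_0^{(u)}$, let $F(\varepsilon)=T_\varepsilon f(x)$, which extends continuously to $[0,\infty]$. Stopping each time $F$ has moved by $2\lambda$ produces a step function $F_1$ with $|F-F_1|\le2\lambda$ and $V_1(F_1)\le4\lambda N_\lambda(F)$. Put $B=\|h'\|_1$, with $h$ as in \eqref{avg}. That identity shows that $u\mapsto H_0^{(u)}f(x)$ is within $2B\lambda$ of a function of total variation at most $4B\lambda N_\lambda(F)$. Hence
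\[
N_{5B\lambda}\big(H_0^{(u)}f(x):u>0\big)\le4N_\lambda\big(T_\varepsilon f(x):\varepsilon>0\big).
\]
It remains to apply the inequality $\|\lambda N_\lambda(T_\varepsilon f:\varepsilon>0)^{1/2}\|_p\les\|f\|_p$, $1<p<\infty$, of Jones, Seeger and Wright \cite{JSW08}.
\end{remark}

\end{document}
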